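\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\im}{Im}

\title{On the Pick-function characterization\\ of Hausdorff moment sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Pego showed that a real sequence with generating function $F$ is
completely monotone exactly when $F$ is a Pick function analytic and
nonnegative on $(-\infty,1)$, and exactly when $zF(z)$ is a Pick function
analytic there. We give a short proof that involves no measures or integrals.
One application of the maximum principle shows that the two Pick conditions
agree, and that they persist when the sequence is shifted or differenced.
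Complete monotonicity follows by induction. Neither Nevanlinna's
representation nor Hausdorff's theorem is assumed.
\end{abstract}

\section{Introduction}

For a real sequence $c=(c_j)_{j\ge0}$, write $Sc=(c_{j+1})_{j\ge0}$.
One calls $c$ \emph{completely monotone} if
\begin{equation}\label{e:cm}
(I-S)^kc_j\ge0,\qquad j,k=0,1,\ldots.
\end{equation}
Hausdorff \cite{Hausdorff} identified these sequences as the moment sequences
of finite positive measures on $[0,1]$. Our concern is how to recognize them
from the generating function and the \emph{upshifted} generating function,
\[
F(z)=\sum_{j=0}^\infty c_jz^j,\qquad F_1(z)=zF(z).
\]

Let $\HH=\{z\in\C:\im z>0\}$. A \emph{Pick function} is an analytic function
on $\HH$ with nonnegative imaginary part. For real $a$, the class
$P(-\infty,a)$ consists of the Pick functions that extend analytically to
$\C\setminus[a,\infty)$ with real values on $(-\infty,a)$; see \cite{Donoghue}.
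We say that a power series belongs to $P(-\infty,1)$ if it is the Taylor series
at $0$ of a function in that class.

Ruscheweyh, Salinas and Sugawa \cite[Lemma~2.1]{RSS} characterized complete
monotonicity by the Pick property of $F$ together with two conditions at
infinity. Related results go back to Bendat and Sherman \cite{BS}.
The following sharper form is the main theorem of Liu and Pego \cite{LP},
and is the basis of their results on convex and concave distribution
functions and on Fuss-Catalan numbers.

\begin{thm}[{\cite[Theorem~1]{LP}}]\label{t:F}
For any real sequence $c$, these three conditions are equivalent:
\begin{itemize}
\item[(i)] $c$ is completely monotone.
\item[(ii)] $F\in P(-\infty,1)$, and $F(x)\ge0$ for all $x<1$.
\item[(iii)] $F_1\in P(-\infty,1)$, with $F_1(0)=0$.
\end{itemize}
\end{thm}

The difficulty lies in getting from (ii) or (iii) to (i). The proofs in
\cite{RSS,LP} do this by producing a measure from Nevanlinna's integral
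representation of Pick functions. Later treatments either quote the theorem
\cite{SW} or also work with integral representations \cite{KW}.

Here we verify \eqref{e:cm} directly. The observation is that the upshifted
generating functions of $Sc$ and $(I-S)c$ are
\begin{equation}\label{e:key}
\sum_{j=0}^\infty c_{j+1}z^{j+1}=F(z)-c_0,\qquad
\sum_{j=0}^\infty (c_j-c_{j+1})z^{j+1}=(z-1)F(z)+c_0,
\end{equation}
and that real constants do not affect the Pick property. So if $F$ and $(z-1)F$
lie in $P(-\infty,1)$, then both $Sc$ and $(I-S)c$ satisfy (iii). This sets up
an induction that reduces all the inequalities \eqref{e:cm} to $F(0)\ge0$.

Section~2 contains the whole proof, followed by a comparison with earlier work
and the sources of the ideas used. In section~3 we recover the integral
representation of $P(-\infty,1)$ as a consequence.

\section{Characterization}

Beyond the open mapping and identity theorems, we need two textbook facts.
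The first is the \emph{maximum principle}: a harmonic function on $\HH$ whose
upper limit at each point of $\R\cup\{\infty\}$ is at most $M$ is itself at
most $M$ \cite[Theorem~2.3.1]{Ransford}. The second is \emph{Montel's theorem}:
a locally uniformly bounded sequence of analytic functions has a locally
uniformly convergent subsequence \cite[Chap.~5]{Ahlfors}.

Note that a nonconstant $f\in P(-\infty,a)$ maps $\HH$ into $\HH$, being an open
map. It is also strictly increasing on $(-\infty,a)$, since it is constant on no
interval and
\[
f'(x)=\lim_{y\downarrow0}\frac{\im f(x+iy)}{y}\ge0 .
\]

\begin{lem}\label{l:mult}
If $f\in P(-\infty,a)$ is nonnegative on $(-\infty,a)$, then
$(z-a)f(z)$ belongs to $P(-\infty,a)$.
\end{lem}

\begin{proof}
We may take $a=0$ and $f$ nonconstant, so that $f(\HH)\subset\HH$ and $f>0$ on
$(-\infty,0)$. With both arguments in $(0,\pi)$, the function
\[
u(z)=\arg z+\arg f(z)
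\]
is bounded and harmonic on $\HH$. The first term tends to $0$ as $z\to x>0$, and
the second tends to $0$ as $z\to x<0$. Hence $\limsup_{z\to x}u(z)\le\pi$ for
every real $x\ne0$.

The function $h(z)=\log(|z+i|^2/|z|)$ is positive and harmonic on $\HH$, and tends
to $+\infty$ at $0$ and at $\infty$. The maximum principle therefore gives
$u-\varepsilon h\le\pi$ for every $\varepsilon>0$. Thus $0<u\le\pi$, and
$\im(zf(z))=|zf(z)|\sin u(z)\ge0$ on $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:F}]
There are four steps.

1. \textit{(ii) implies (iii).}
By the lemma, $F_1=F+(z-1)F$ is a sum of two members of $P(-\infty,1)$.

2. \textit{(iii) implies (ii).}
We may suppose $F_1\not\equiv0$. Then $F_1$ is strictly increasing on
$(-\infty,1)$ and vanishes at $0$, so $F=F_1/z$ is analytic on
$\C\setminus[1,\infty)$ and nonnegative on $(-\infty,1)$.
The map $w\mapsto-1/w$ preserves the sign of the imaginary part, so $-1/F_1$
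lies in $P(-\infty,0)$, and it is positive on $(-\infty,0)$. By the lemma with
$a=0$, the function $-z/F_1=-1/F$ is Pick. Hence so is $F$.

3. \textit{(ii) implies (i).}
Let $c$ satisfy (ii). By the lemma, both functions in \eqref{e:key} lie in
$P(-\infty,1)$. Thus $Sc$ and $(I-S)c$ satisfy (iii), and hence (ii) by step~2.
By induction, $(I-S)^kS^jc$ satisfies (ii) for all $j,k\ge0$. Evaluating its
generating function at $0$ gives $(I-S)^kc_j\ge0$.

4. \textit{(i) implies (ii).}
For $n\ge1$ put
\begin{equation}\label{e:Gn}
\lambda_{n,m}=\binom nm(I-S)^{n-m}c_m\ge0,\qquad
G_n(z)=\sum_{m=0}^n\frac{\lambda_{n,m}}{1-mz/n}.
\end{equation}
Each $G_n$ has the properties in (ii), because each summand does.
For $0\le j\le n$, the identity $\binom nm\binom mj=\binom nj\binom{n-j}{m-j}$
and the binomial theorem give
\[
\sum_{m=0}^n\lambda_{n,m}\frac{\binom mj}{\binom nj}
=\bigl(S+(I-S)\bigr)^{n-j}c_j=c_j .
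\]
In particular $\sum_m\lambda_{n,m}=c_0$. The ratio $\binom mj/\binom nj$ is the
value at $t=m/n$ of $\prod_{l=0}^{j-1}\frac{t-l/n}{1-l/n}$, which tends to $t^j$
uniformly on $[0,1]$ as $n\to\infty$. So for each $j$,
\begin{equation}\label{e:coef}
\frac{G_n^{(j)}(0)}{j!}=\sum_{m=0}^n\lambda_{n,m}\Bigl(\frac mn\Bigr)^j
\longrightarrow c_j .
\end{equation}
On a compact set $K\subset\C\setminus[1,\infty)$ we have $|G_n|\le c_0/d$, where
$d>0$ is the minimum of $|1-tz|$ over $t\in[0,1]$ and $z\in K$. By Montel's
theorem, a subsequence of $(G_n)$ converges locally uniformly on
$\C\setminus[1,\infty)$. The limit inherits the properties in (ii), and its
Taylor series is $F$ by \eqref{e:coef}.
\end{proof}

\begin{remark}
Let us compare with \cite[\S2]{LP}. There, Nevanlinna's representation is applied
once to $-F_1(1/z)$ and once to $-F(1/z)$. In each case the support of the
measure is located by Stieltjes inversion, and the linear and constant terms
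are determined at infinity. In the second case one must also show that $1/t$
is integrable and adjoin an atom at $0$. Lemma~\ref{l:mult} and steps 1--3
replace all of this, including the proofs of the representation and inversion
theorems. They need no information on the boundary behavior of $F$ along the
cut, because $\arg f$ is bounded however irregular $f$ may be.

Step~4 is written out only to keep the proof self-contained. If Hausdorff's
theorem is granted, as it is in \cite{LP}, this step reduces to noting that
$\int_0^1(1-tz)^{-1}\,d\mu(t)$ satisfies (ii).
\end{remark}

\begin{remark}
The ingredients have a history. The statement of Lemma~\ref{l:mult} is part of
Krein's classical description of Stieltjes functions, and is usually deduced
from their integral representation \cite{KK}. The proof above is Lindel\"of's
device for disregarding finitely many boundary points. Sugawa and Wang \cite{SW}
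apply a principle of this kind to $\im F$ in order to check the hypotheses of
Theorem~\ref{t:F}, and the boundedness of $\arg f$ is familiar from the
exponential representation of Pick functions \cite{Donoghue}. The weights in
step~4 and the limit \eqref{e:coef} come from the standard proof of Hausdorff's
theorem \cite[Chap.~III]{Widder}.

The closest antecedent of step~3 that we know is the proof of L\"owner's theorem
by Hansen and Pedersen \cite{HP}. They show by operator convexity that if $f$ is
operator monotone on $(-1,1)$ with $f(0)=0$, then $(1+\lambda/t)f(t)$ is operator
monotone for $|\lambda|\le1$. They use this to find extreme points and then apply
the Krein-Milman theorem. Up to constants, \eqref{e:key} is the analogous pair of
operations on $F_1$. What we have not seen elsewhere is the argument of steps
1--3, in which a single lemma both identifies (ii) with (iii) and, by iteration,
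yields \eqref{e:cm}.
\end{remark}

\section{Consequences}

\subsection{Integral representation}
Measures can now be brought in to obtain Hausdorff's theorem and Nevanlinna's
representation for the class $P(-\infty,1)$.

\begin{cor}\label{c:rep}
Conditions (i)--(iii) hold if and only if $c_j=\int_0^1t^j\,d\mu(t)$ for all
$j\ge0$, with $\mu$ a finite positive measure on $[0,1]$. Every
$f\in P(-\infty,1)$ can be written, for some such $\mu$, as
\begin{equation}\label{e:rep}
f(z)=f(0)+\int_0^1\frac{z}{1-tz}\,d\mu(t),\qquad z\in\C\setminus[1,\infty).
\end{equation}
\end{cor}

\begin{proof}
If (i) holds, the positive measures $\sum_m\lambda_{n,m}\delta_{m/n}$ on $[0,1]$
all have mass $c_0$, so a subsequence converges weakly. By \eqref{e:coef}, its
limit has moments $c_j$. Conversely, a moment sequence satisfies
$(I-S)^kc_j=\int_0^1t^j(1-t)^k\,d\mu(t)\ge0$.
Given $f\in P(-\infty,1)$, take the measure that corresponds to $F_1=f-f(0)$.
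Then the two sides of \eqref{e:rep} are analytic on $\C\setminus[1,\infty)$ and
have the same Taylor series at $0$.
\end{proof}

\subsection{Dilation}
Let $\tau>0$ and $c_0=1$. The sequence $(c_j\tau^{-j})$ has generating function
$F(z/\tau)$. Applying Corollary~\ref{c:rep} to it, we see that $c$ is the moment
sequence of a probability measure on $[0,\tau]$ if and only if $F$ is in
$P(-\infty,1/\tau)$ and nonnegative on $(-\infty,1/\tau)$, if and only if
$F_1\in P(-\infty,1/\tau)$. This is \cite[Corollary~1]{LP}, the form in which
Liu and Pego apply the theorem to Fuss-Catalan and binomial sequences.

\end{document}
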